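# The optimal rate for volatility occupation times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Todorov and Tauchen (2013) estimated the time that a latent spot variance spends below a given level, from $n$ high-frequency returns. Their error bound is at best $n^{-1/4+\iota}$, and they asked whether their rate is optimal. We determine the minimax rate up to logarithmic factors, for all degrees of jump activity in the price and in the volatility. Under their assumptions, their exponent is optimal only when both activities are low. When the volatility has a nondegenerate diffusive part with mildly regular coefficients and the jumps are not too active, the minimax rate is exactly $n^{-3/8}$. One explicit estimator attains all these rates without knowledge of the regularity or the jump activities.

## 1. Introduction

Let $X$ be an Itô semimartingale with spot variance $V$, observed at the times $i/n$, $0\le i\le n$. The *volatility occupation time*
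$$F(x)=\int_0^1 \mathbf 1\{V_t\le x\}\,dt$$
is the pathwise distribution function of $V$. Functionals $\int g(V_t)\,dt$ with smooth $g$ can be estimated at rate $n^{-1/2}$ [11], but that theory does not cover indicators.

**Previous results.** Let $r$ and $\tilde r$ bound the jump activities of $X$ and $V$. After optimising its tuning parameters, Theorem 4 of Li, Todorov and Tauchen [12] gives an error $O_{\mathbb P}(n^{-\theta_{\rm LTT}+\iota})$ for every $\iota>0$, where
$$\theta_{\rm LTT}=\min\Big\{\frac1{3+(1\vee\tilde r)},\ \frac{1-r/2}{1+(1\vee r)+(1\vee \tilde r)}\Big\}\le\frac14 .$$
Directly after that theorem they write: "Whether the rate is optimal or not is an open question."

Later work treats Laplace inversion [13], noisy prices [4], volatility copulas [3] and pure-jump prices [2]. To my knowledge, no faster rate and no minimax lower bound for $F(x)$ has been proved. For a *directly observed* diffusion, the optimal rate for occupation times is $n^{-3/4}$ [15]; see also [1].

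**What is new.** We prove that the minimax exponent is
$$\theta=\min\Big\{\frac38,\ \frac{1+2\alpha}4,\ \frac{3-\tilde r}4,\ 1-\frac r2\Big\}.\tag{1}$$
Here $\alpha$ is the time regularity of the volatility of volatility and of the leverage. The assumptions of [12] correspond to $\alpha=0$, for which $\theta=\min\{1/4,1-r/2\}$. This answers their question: **their exponent is optimal on their class if and only if $r\le1/2$ and $\tilde r\le1$.**

| $(r,\tilde r)$ | exponent in [12] | optimal, $\alpha=0$ | optimal, $\alpha\ge1/4$ |
|---|---|---|---|
| $(0,0)$ | $1/4$ | $1/4$ | $3/8$ |
| $(1,1)$ | $1/6$ | $1/4$ | $3/8$ |
| $(1,3/2)$ | $1/7$ | $1/4$ | $3/8$ |
| $(1,2)$ | $1/8$ | $1/4$ | $1/4$ |
| $(3/2,1)$ | $1/14$ | $1/4$ | $1/4$ |

For an occupation density with Brownian regularity, we also improve the rate $n^{-1/20}$ of [12, Theorem 6] to the optimal rate $n^{-1/8}$.

**Method.** The starting point is the argument of Guo, Jiang and Liu [6, Appendix S2] for mean spot-correlation curves. They form a bounded nonlinear statistic on each block and compare it with its version for an auxiliary continuous price, so that jumps cost only their probability. They then centre each error at its conditional mean. The centred errors are orthogonal, and only the conditional means need a fine expansion.

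For an indicator, the conditional means near the level $x$ are as large as the errors themselves. We therefore add a step that turns their leading part into a telescoping sum, by a corrector of the kind used for local times in [8].

The lower bounds condition on most of the volatility path, as in [7, 14]. One uses band-limited perturbations, as in deconvolution [5]. Another uses the construction of Jacod and Reiß [10], which Liu [14] applied to other functionals.

## 2. Results

On a filtered probability space, let
$$X_t=X_0+\int_0^tb_u\,du+X^c_t+X^d_t+\sum_{u\le t}\Delta X_u\mathbf 1\{|\Delta X_u|>1\},$$
$$V_t=V_0+\int_0^t\tilde b_u\,du+V^c_t+V^d_t\ \ge 0 .$$
Here $X^d$ is the compensated sum of the jumps of $X$ of size at most one, and $V^d$ is the compensated sum of the jumps of $V$. The jump compensators are $\nu_t(dz)dt$ and $\tilde\nu_t(dz)dt$. The continuous martingale parts satisfy
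$$d\langle X^c\rangle_t=V_t\,dt,\qquad d\langle V^c\rangle_t=q_t\,dt,\qquad d\langle X^c,V^c\rangle_t=\lambda_t\,dt ,$$
with $q$ and $\lambda$ progressively measurable. Fix $x>0$, $K\ge1$, $r\in[0,2)$ and $\tilde r\in[0,2]$.

**(A)** The processes $|b_t|$, $|\tilde b_t|$, $V_t$, $q_t$, $|\lambda_t|$, $\int(|z|^r\wedge1)\nu_t(dz)$ and $\int|z|^{\tilde r}\tilde\nu_t(dz)$ are bounded by $K$.

**(B)** $\int_0^1\mathbb P(|V_t-x|\le z)\,dt\le Kz$ for all $z>0$.

**(C$_\alpha$)** We have $q_t\ge1/K$ whenever $|V_t-x|\le1/K$, and for $u\le t$,
$$\mathbb E\big[(q_t-q_u)^2+(\lambda_t-\lambda_u)^2\mid\mathcal F_u\big]\le K(t-u)^{2\alpha}.$$

Let $\mathcal S_0$ be the class of models satisfying (A) and (B). It is the bounded version of Assumptions A–C of [12]. For $\alpha\in(0,1/2]$, let $\mathcal S_\alpha$ be the subclass that also satisfies (C$_\alpha$).

The moment condition in (C$_{1/2}$) holds, for a suitable $K$, if $q$ and $\lambda$ are Lipschitz functions of $V$ or of other Itô semimartingales with bounded characteristics and jumps. After localisation, this covers the usual diffusive volatility models.

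Condition (A) and the lower bound on $q$ imply a conditional form of (B):
$$\mathbb E\Big[\int_t^1\mathbf 1\{|V_u-x|\le z\}\,du\,\Big|\,\mathcal F_t\Big]\le12K^2z.\tag{2}$$
For $z\le1/K$, apply Itô's formula to $f(y)=\sqrt{z^2+(y-x)^2}$. This function is convex, $|f'|\le1$, and $f''\ge1/(3z)$ on $[x-z,x+z]$. For larger $z$ the bound is trivial.

**The estimator.** Put
$$k=\lfloor\sqrt n\rfloor,\qquad\delta=k/n,\qquad h=\sqrt\delta\asymp n^{-1/4},\qquad m=\lfloor1/\delta\rfloor,\qquad v=n^{-1/2}\log n.$$
Write $\Delta_iX=X_{i/n}-X_{(i-1)/n}$. Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Define
$$\hat V_j=\frac1\delta\sum_{i=jk+1}^{(j+1)k}\big((\Delta_iX)^2\wedge v^2\big),\qquad H(y)=\Phi(-y)-(x^2+\tfrac12)\,y\,\phi(y),$$
$$\hat F(x)=\delta\sum_{j=0}^{m-1}H\Big(\frac{\hat V_j-x}h\Big).$$

**Theorem 1.** For $\alpha\in[0,1/2]$ and all large $n$,
$$\sup_{\mathcal S_\alpha}\mathbb E|\hat F(x)-F(x)|\le C\Big(n^{-3/8}+n^{-(1+2\alpha)/4}+n^{-(3-\tilde r)/4}+v^{2-r}\Big).$$

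Call $d_n$ a *lower rate* if, for some $c>0$,
$$\liminf_{n\to\infty}\ \inf_T\ \sup_{\mathcal S_\alpha}\ \mathbb P\big(|T-F(x)|\ge c\,d_n\big)>0,$$
where $T$ ranges over all measurable functions of the observations.

**Theorem 2.** Let $K\ge K_0(x,r)$. The following are lower rates.

- **(a)** $n^{-3/8}$. This holds already for a single, fully known, continuous model.
- **(b)** $n^{-(1+\gamma)/4}(\log n)^{-4}$, provided $\gamma:=\min(2\alpha,2-\tilde r)<1/2$.
- **(c)** $(n\log n)^{-(1-r/2)}$, provided $r>1$.

Thus the minimax risk lies between $cn^{-\theta}(\log n)^{-4}$ and $Cn^{-\theta}\log n$, with $\theta$ as in (1). It is exactly of order $n^{-3/8}$ when
$$\alpha\ge1/4,\qquad\tilde r\le3/2,\qquad r<5/4.\tag{3}$$
Outside (3), we do not determine the logarithmic factor.

**Corollary 3.**

1. Under Assumptions A–C of [12], $\hat F(x)-F(x)=O_{\mathbb P}(n^{-1/4}+v^{2-r})$, whatever $\tilde r$ is.
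2. Let $\alpha>0$, and let (A) and (C$_\alpha$) hold at every level in a compact interval $J\subset(0,\infty)$. Then $\sup_{J}|\hat F-F|=O_{\mathbb P}(n^{-\theta+\iota})$ for every $\iota>0$.
3. In the setting of part 2, assume (3) and let $x$ be interior to $J$. Suppose $F$ has a density $F'$ on $J$ with $\mathbb E|F'(y)-F'(x)|\le K|y-x|^{1/2}$. Then
$$\mathbb E\Big|\frac{\hat F(x+h)-\hat F(x-h)}{2h}-F'(x)\Big|\le Cn^{-1/8}.$$
No estimator has a faster rate in the model of Theorem 2(a).

Throughout, $n$ is large. The constants $c,C>0$ may change from line to line and depend only on $x,K,r,\tilde r,\alpha$. In Section 3 they are uniform for $x$ in compact sets.

## 3. Proof of Theorem 1

We may assume $r\ge1$, since raising $r$ to $1$ enlarges the class and $v\le Cn^{-3/8}$. Put $\varepsilon=v^{2-r}$, $t_j=j\delta$, $I_j=[t_j,t_{j+1}]$ and $\mathbb E_j=\mathbb E[\,\cdot\mid\mathcal F_{t_j}]$. Define
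$$Y_t=\frac{V_t-x}h,\qquad y_j=Y_{t_j},\qquad\hat Y_j=\frac{\hat V_j-x}h,\qquad w_p(y)=(1+|y|)^{-p}.$$
We repeatedly use $kh^2\asymp1$ and
$$w_p(y+a)\le w_p(y)(1+|a|)^p.\tag{4}$$

### 3.1 Preliminary estimates

**Lemma 4.** For fixed $p\in(1,2]$ and all $\varrho\ge1$, we have $\delta\sum_j\mathbb E\,w_p(y_j/\varrho)\le C\varrho h$.

*Proof.* For $t\in I_j$, (A) gives $\mathbb E_j|Y_t-y_j|^2\le C$. Chebyshev's inequality and (4) then give $w_p(y_j/\varrho)\le C\,\mathbb E_jw_p(Y_t/\varrho)$. By (B),
$$\int_0^1\mathbb E\,w_p(Y_t/\varrho)\,dt=\int_0^\infty\frac p{(1+u)^{p+1}}\int_0^1\mathbb P(|V_t-x|\le\varrho hu)\,dt\,du\le C\varrho h.\qquad\square$$

Let $\hat V_j^*=\delta^{-1}\sum_{i=jk+1}^{(j+1)k}(\Delta_iX^c)^2$ be the auxiliary estimate built from the continuous martingale part. Set $R_j=(\hat V_j-\hat V^*_j)/h$.

**Lemma 5.** $\mathbb E_jR_j^2\le C(\varepsilon/h+h\log^2n)^2$.

*Proof.* Fix one return, and let $\mathbb E'$ be conditional expectation at its start. Put
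$$a=\Delta_iX^c,\qquad z=\Delta_iX^d+\int_{(i-1)/n}^{i/n}b_u\,du,$$
$$\rho_i=\big((\Delta_iX)^2\wedge v^2\big)-a^2,\qquad \rho'=\big((a+z)^2\wedge v^2\big)-a^2 .$$
Then $|\rho_i-\rho'|\le v^2$, and $\rho_i\ne\rho'$ has conditional probability at most $K/n$.

If $|a|\le v/2$, separating the cases $|z|\le v/2$ and $|z|>v/2$ gives
$$|\rho'-2az|\le Cv^{2-r}|z|^r,\qquad\rho'^2\le Cv^{4-r}|z|^r.$$
The event $|a|>v/2$ has conditional probability at most $2\exp(-\log^2n/(8K))$. By Hölder's inequality, it contributes $O(n^{-10})$ to the expectations below.

The Burkholder–Davis–Gundy (BDG) inequality gives $\mathbb E'|z|^r\le C/n$. Orthogonality of $X^c$ and $X^d$ gives $|\mathbb E'az|\le Cn^{-3/2}$. Hence
$$|\mathbb E'(n\rho_i)|\le C\varepsilon,\qquad\mathbb E'(n\rho_i)^2\le C\varepsilon\log^2n.$$
Now $hR_j=k^{-1}\sum_in\rho_i$. Centring each term yields $\mathbb E_jR_j^2\le C(\varepsilon^2/h^2+\varepsilon\log^2n)$, which implies the claim. $\square$

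On $I_j$, write $s=s(t)=(t-t_j)/\delta$ and $[t]=\lfloor nt\rfloor/n$. Put $D_t=\sqrt n\,(X^c_t-X^c_{[t]})$ and $\varsigma=\sqrt n/k=1+O(h^2)$. Define
$$Z_t=y_j+\frac1h\int_{t_j}^t(1-s(u))\,dV_u+\frac{2\varsigma}h\int_{t_j}^tD_u\,dX^c_u .$$
Integration by parts gives $Z_{t_{j+1}}=(\hat V_j^*-x)/h$. Therefore $\hat Y_j=Z_{t_{j+1}}+R_j$.

Write $Z_t=y_j+Z^c_t+Z^d_t$, where $Z^d$ is the integral against $V^d$ and $Z^c$ is the continuous remainder. The jumps of $V$ are bounded by $K$, so BDG gives
$$\mathbb E_j|Z^c_t|^4\le C,\qquad\mathbb E_j|Z^d_t|^p\le Ch^{2-p}\quad(1\vee\tilde r\le p\le2).\tag{5}$$
The same bounds hold for the corresponding decomposition of $Y_t$.

### 3.2 A first bound

For $f=H$ and for $f=\mathbf 1_{(-\infty,0]}$,
$$|f(y+a)-\mathbf 1\{y\le0\}|\le C\min\{1,(1+a^2)/y^2\}.$$
Put $\varrho=1+\varepsilon/h$. Lemma 5 and (5) give $\mathbb E_j(\hat Y_j-y_j)^2\le C\varrho^2$. So the block error
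$$e_j^0=\delta H(\hat Y_j)-\int_{I_j}\mathbf 1\{Y_t\le0\}\,dt$$
satisfies
$$|e^0_j|\le C\delta,\qquad\mathbb E_j|e^0_j|\le C\delta\,w_2(y_j/\varrho).\tag{6}$$
Lemma 4 now gives $\mathbb E|\hat F(x)-F(x)|\le C(h+\varepsilon)$. This proves Theorem 1 if $\alpha=0$, $\tilde r=2$ or $\varepsilon\ge h$.

From now on, assume $\alpha>0$, $\tilde r<2$ and $\varepsilon<h$. Put
$$p=\tilde r\vee\tfrac32,\qquad w=w_p,\qquad\kappa=h^{2\alpha}+h^{2-p}+\varepsilon/h,\qquad\bar q_j=q_{t_j}\vee K^{-1}.$$
Then $h^{1/2}\le\kappa\le3$ and $\mathbb E_jR_j^2\le C\kappa^2$. It remains to show that $\mathbb E|\hat F(x)-F(x)|\le Ch\kappa$.

### 3.3 Conditional means

Let $f$ be bounded and $C^1$, with $f'$ absolutely continuous and $|f'|+|f''|\le Cw_2$. Separating the cases $|a|\le(1+|y|)/2$ and $|a|>(1+|y|)/2$ gives
$$|f(y+a)-f(y)-af'(y)|\le C|a|^pw(y),\tag{7}$$
$$|f(y+a)-f(y)|\le C(|a|+|a|^p)\,w(y).\tag{8}$$
Inequality (8) needs only the bounds on $f$ and $f'$.

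Let $\Xi$ be $Z_t$ or $Y_t$, with $t\in I_j$. By (4) and (5),
$$\mathbb E_jw(\Xi)\le Cw(y_j),\qquad\mathbb E_jw_2(\Xi)\le Cw_2(y_j).\tag{9}$$
Call a random variable $Q$ *small* if $0\le Q\le C$ and $\mathbb E_jQ^2\le C\kappa^2$. For small $Q$,
$$\mathbb E_j\big[w_2(\Xi)\,(Q+|V_{t_j}-x|)\big]\le C\kappa\,w(y_j).\tag{10}$$
For the term with $Q$, use
$$w_2(\Xi)\le4w_2(y_j)(1+|\Xi^c|)^2+\mathbf 1\{|\Xi^d|>(1+|y_j|)/2\},$$
followed by Cauchy–Schwarz, Markov's inequality and (5). For the other term, use (9) and $|V_{t_j}-x|\le C(h|y_j|)^{2-p}$.

For $u\in I_j$, both $|q_u-q_{t_j}|$ and $|V_u-V_{t_j}|$ are small. The lower bound in (C$_\alpha$) gives $|q_{t_j}-\bar q_j|\le|V_{t_j}-x|$. In particular,
$$\mathbb E_j\big[w_2(Y_t)\,|q_t-\bar q_j|\big]\le C\kappa\,w(y_j).\tag{11}$$

Let $P_\tau$ denote convolution with the $N(0,\tau)$ law.

**Lemma 6.** Let $f\in C^3$ satisfy $|f|\le C$ and $|f'|+|f''|+|f'''|\le Cw_2$. It may depend measurably on $\mathcal F_{t_j}$. Then
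$$|\mathbb E_jf(\hat Y_j)-P_{\bar q_j/3+2x^2}f(y_j)|\le C\kappa\,w(y_j),\tag{12}$$
$$|\mathbb E_jf(Y_t)-P_{s(t)\bar q_j}f(y_j)|\le C\kappa\,w(y_j),\qquad t\in I_j.\tag{13}$$

*Proof. Step 1: removing $R_j$.* In this step, evaluate $Z$ at $t_{j+1}$. On the event $|Z^d|+|R_j|\le(1+|y_j|)/2$, the mean value theorem and (4) give
$$|f(Z+R_j)-f(Z)|\le C|R_j|(1+|Z^c|)^2w_2(y_j).$$
The complementary event has conditional probability at most $C(h^{2-p}+\kappa^2)w(y_j)$, and $f$ is bounded. Hence $\mathbb E_j|f(\hat Y_j)-f(Z_{t_{j+1}})|\le C\kappa w(y_j)$.

*Step 2: comparison with a Gaussian law.* The continuous martingale part of $Z$ has bracket density $a_t/\delta$, where
$$a_t=(1-s)^2q_t+4\varsigma^2D_t^2V_t+4\varsigma(1-s)D_t\lambda_t .$$
Put
$$\bar a_t=(1-s)^2\bar q_j+4x^2n(t-[t]),\qquad\tau(t)=\delta^{-1}\int_t^{t_{j+1}}\bar a_u\,du,\qquad f_t=P_{\tau(t)}f.$$
Then $\tau(t_j)=\bar q_j/3+2x^2$. By (4), $f_t$ obeys the same bounds as $f$, up to a constant.

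Apply Itô's formula to $f_t(Z_t)$. By (7) and (9), the drift contributes $O(hw(y_j))$ in conditional mean, and the jumps contribute $O(h^{2-p}w(y_j))$. Thus
$$\mathbb E_jf(Z_{t_{j+1}})-f_{t_j}(y_j)=\frac1{2\delta}\int_{I_j}\mathbb E_j\big[f_t''(Z_t)(a_t-\bar a_t)\big]dt+O(\kappa w(y_j)).$$

*Step 3: the remaining integrand.* Fix $t$ and let $\mathbb E'=\mathbb E[\,\cdot\mid\mathcal F_{[t]}]$. We have $\mathbb E'|Z_t-Z_{[t]}|^2\le Ch^2$. Also, $a_t-\bar a_t$ has bounded conditional moments of every order. Apply (8) to $f_t''$ and use Hölder's inequality, noting that $p<2$. Together with (9), this shows that replacing $f_t''(Z_t)$ by $f''_t(Z_{[t]})$ costs at most $Chw(y_j)$.

Next, (A) gives
$$\mathbb E'[D_t^2V_t]=n(t-[t])V_{[t]}^2+O(n^{-1/2}).$$
Since $\mathbb E'D_t=0$, condition (C$_\alpha$) gives $|\mathbb E'[D_t\lambda_t]|\le Cn^{-\alpha}$. Therefore
$$|\mathbb E'(a_t-\bar a_t)|\le C\,\mathbb E'\big[\kappa+|q_t-q_{t_j}|+|V_{[t]}-V_{t_j}|+|V_{t_j}-x|\big].$$
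Since $|f_t''|\le Cw_2$, estimate (10) with $\Xi=Z_{[t]}$ finishes the proof of (12).

For (13), apply Itô's formula to $u\mapsto P_{\bar q_j(t-u)/\delta}f(Y_u)$ on $[t_j,t]$. The drift and jump terms are bounded as in Step 2, and the bracket term by (11). $\square$

### 3.4 The corrector

For $q\in[1/K,K]$, let $g_q$ be the function with Fourier transform
$$\hat g_q(u)=\big(1+(x^2+\tfrac12)u^2\big)\,e^{-(x^2+1/2+q/6)u^2}\,\frac{qu^2/2}{1-e^{-qu^2/2}} .$$
Both $g_q$ and $\partial_qg_q$ are even Schwartz functions, uniformly in $q$. Since $\hat g_q(u)=1+qu^2/12+O(u^4)$,
$$\int g_q=1,\qquad\int z^2g_q(z)\,dz=-q/6 .\tag{14}$$

Put $G_q(y)=\int_y^\infty g_q$. Then
$$\int_0^1P_{sq}G_q\,ds=P_{q/3+2x^2}H .\tag{15}$$
Indeed, both sides vanish at $+\infty$. Their derivatives have the same Fourier transform, because the transform of $-H'$ is $(1+(x^2+\frac12)u^2)e^{-u^2/2}$.

Define
$$\Psi_q(y)=\frac1q\Big\{\int_y^\infty(z-y)^2g_q(z)\,dz-y^2\mathbf 1\{y\le0\}\Big\}.$$
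This function is $C^1$, and for $y\ne0$,
$$\tfrac q2\,\Psi_q''(y)=G_q(y)-\mathbf 1\{y\le0\}.\tag{16}$$
It decays rapidly as $y\to+\infty$. For $y\le0$, (14) gives
$$\Psi_q(y)=-\frac16-\frac1q\int_{-\infty}^y(z-y)^2g_q(z)\,dz .$$
The limit $-1/6$ at $-\infty$ does not depend on $q$. This is the purpose of the second term of $H$, and it makes $\partial_q\Psi_q$ decay on both sides. We obtain
$$|\Psi_q|\le C,\qquad|\Psi_q'|+|\Psi_q''|+|\partial_q\Psi_q|\le Cw_2 .\tag{17}$$

### 3.5 Conclusion

Set
$$e_j=e_j^0-\delta\big\{\Psi_{\bar q_{j+1}}(y_{j+1})-\Psi_{\bar q_j}(y_j)\big\}.$$
The correction telescopes, so $\hat F(x)-F(x)=\sum_je_j+O(\delta)$. We claim that
$$|e_j|\le C\delta,\qquad\mathbb E_je_j^2\le C\delta^2w(y_j),\qquad|\mathbb E_je_j|\le C\delta\kappa\,w(y_j).\tag{18}$$

The first bound is clear. By (17) and (10),
$$\mathbb E_j|\Psi_{\bar q_{j+1}}(y_{j+1})-\Psi_{\bar q_j}(y_{j+1})|\le C\kappa\,w(y_j).\tag{19}$$
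Combine this with (6), where now $\varrho\le2$, and with (8) for $\Psi_{\bar q_j}$. This gives $\mathbb E_j|e_j|\le C\delta w(y_j)$, and hence the second bound.

For the third, apply Itô's formula to $\Psi_{\bar q_j}(Y_t)$. This is justified by mollification, because (B) implies $Y_t\ne0$ for almost every $(t,\omega)$. Bound the drift and jumps by (7), (9) and (17). Replace $q_t$ by $\bar q_j$ using (11). By (16),
$$\delta\,\mathbb E_j\big[\Psi_{\bar q_j}(y_{j+1})-\Psi_{\bar q_j}(y_j)\big]=\int_{I_j}\mathbb E_j\big[G_{\bar q_j}(Y_t)-\mathbf 1\{Y_t\le0\}\big]dt+O(\delta\kappa w(y_j)).$$
The indicators cancel in $\mathbb E_je_j$. With (19), this leaves
$$\mathbb E_je_j=\delta\,\mathbb E_jH(\hat Y_j)-\int_{I_j}\mathbb E_jG_{\bar q_j}(Y_t)\,dt+O(\delta\kappa w(y_j)).$$
Lemma 6 applies to both terms, and their leading parts cancel by (15). This proves (18).

The variables $e_j-\mathbb E_je_j$ are martingale differences. By (18) and Lemma 4,
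$$\mathbb E\Big|\sum_j(e_j-\mathbb E_je_j)\Big|^2\le C\delta h=Ch^3,\qquad\mathbb E\sum_j|\mathbb E_je_j|\le Ch\kappa .$$
Since $\delta\le h^{3/2}\le h\kappa$, Theorem 1 follows. $\square$

## 4. Proof of Theorem 2

Let $B$ and $W$ be independent Brownian motions, and put $\Gamma(u)=x(1+\frac14\tanh u)$. In parts (a) and (b) we take
$$V_t=\Gamma(U_t),\qquad X_t=\int_0^t\sqrt{V_u}\,dW_u,$$
with $U$ independent of $W$. Then $F(x)=\int_0^1\mathbf 1\{U_t\le0\}\,dt$. Let $F_j$ be the contribution of $I_j$. Given $U$, the returns are independent centred Gaussian variables.

Let $\Lambda(s)=\max\{0,\min(s,1-s)\}$ and $\mu_j=t_j+\delta/2$. Decompose
$$B_t=B^\circ_t+h\sum_{j<m}\zeta_j\,\Lambda\Big(\frac{t-t_j}\delta\Big),\qquad\zeta_j=\frac{2B_{\mu_j}-B_{t_j}-B_{t_{j+1}}}h .$$
The $\zeta_j$ are independent standard normal variables, independent of $B^\circ$. Put $u_j=U_{t_j}/h$ and $N=\#\{j<m:u_j\in[\frac12,1]\}$.

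**Lemma 7.** Suppose $(u_j)$ is a random walk from $0$. Suppose each step is a standard normal variable plus an independent centred variable of variance at most one. Then $\mathbb EN\ge c/h$ and $\mathbb EN^2\le C/h^2$.

*Proof.* Let $l\ge1$. The Gaussian part gives $\sup_a\mathbb P(|u_l-a|\le1)\le Cl^{-1/2}$. The other part is at most $2\sqrt l$ in absolute value with probability at least $3/4$. Hence $\mathbb P(u_l\in[\frac12,1])\ge cl^{-1/2}$. Now sum, using independence of increments and $m\asymp h^{-2}$. $\square$

### 4.1 Part (a)

Take $U=B$. This model satisfies (A), (C$_{1/2}$) and, by (2), (B), once $K$ is large.

Let $\mathcal R=\sigma(B^\circ,(|\zeta_j|)_j)$, and let $\mathcal G$ be generated by $\mathcal R$ and the data. Given $\mathcal R$, the pairs consisting of $\operatorname{sign}\zeta_j$ and the returns in block $j$ are independent. They are also independent of the returns after $t_m$. Hence the signs are independent given $\mathcal G$. Put $\pi_j=\mathbb P(\zeta_j>0\mid\mathcal G)$.

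Consider the event
$$E_j=\Big\{\sup_{t\in I_j}|B^\circ_t-B_{t_j}|\le h/4,\quad6\le|\zeta_j|\le7\Big\}\in\mathcal R .$$
It is independent of $u_j$. By scaling, its probability is a positive constant.

Let $f_\pm$ be the densities of the returns in block $j$, given $\mathcal R$ and the sign. On $E_j$, corresponding variances have ratio $1+O(h)$. Therefore
$$\mathbb E\big[2\sqrt{\pi_j(1-\pi_j)}\mid\mathcal R\big]=\int\sqrt{f_+f_-}\ \ge(1-Ch^2)^k\ge c .$$
So there is $c_0>0$ such that $\mathbb P(\pi_j\in[c_0,1-c_0]\mid\mathcal R)\ge c_0$ on $E_j$.

Call $j$ *good* if $u_j\in[\frac12,1]$, $E_j$ occurs, and $\pi_j\in[c_0,1-c_0]$. This property is $\mathcal G$-measurable. The number $N'$ of good blocks satisfies $N'\le N$ and $\mathbb EN'\ge c\,\mathbb EN$. Lemma 7 and the Paley–Zygmund inequality give $\mathbb P(N'\ge c/h)\ge c$.

On a good block, $h/4\le B^\circ\le5h/4$. A positive sign gives $F_j=0$. A negative sign makes $B$ negative on the middle half of the block, so $F_j\in[\delta/2,\delta]$.

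Condition on $\mathcal G$ and on the signs of the blocks that are not good. Then $F(x)$ is a constant plus a sum of $N'$ independent variables, each bounded by $\delta$ and with variance at least $c\delta^2$. On $\{N'\ge c/h\}$, the Berry–Esseen theorem shows that every interval of length $c'\delta h^{-1/2}=c'h^{3/2}$ has conditional probability at most $1/2$, for a small $c'>0$. Every estimator is $\mathcal G$-measurable, so (a) follows. $\square$

### 4.2 Part (b)

We give $U$ a short burst of extra activity in about half of the blocks. Under the alternative, whether a burst occurs depends on the position of $U$ at a scale slightly finer than the data can resolve.

**The two models.** Put $\eta=h/(2\log n)$. Let $M$ be the following symmetric martingale with independent increments.

- If $\gamma=2\alpha$, then $M$ is continuous and Gaussian, with $\langle M\rangle_s=\eta^\gamma\int_0^s\Lambda$.
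- Otherwise $\gamma=2-\tilde r$. Then $M$ is compound Poisson, with jumps $\pm1$ at total rate $\eta^\gamma$, stopped at time $1$.

In both cases $M$ is constant after time $1$, and
$$\mathbb EM_s^2\le\eta^\gamma(s\wedge1),\qquad\mathbb Ee^{iuM_s}=e^{-\eta^\gamma\chi_s(u)}.\tag{20}$$
Here $\chi_s\ge0$, and $\chi_s(u)\ge1/8$ for $s\ge1$ and $u\in[1,2]$.

Fix a nonzero smooth function $\beta\ge0$ supported in $[1,2]$. Put $\Theta(y)=\int\beta(u)\cos(uy)\,du$ and $\psi=-\Theta'$. These are Schwartz functions, and we scale $\beta$ so that $|\psi|\le1$.

Take independent copies $M^j$ of $M$, independent of $(B,W)$, and signs $S_j\in\{\pm1\}$. Set
$$U_t=B_t+\eta\sum_{j<m}\mathbf 1\{S_j=1\}\,M^j_{(t-\mu_j)_+/\eta^2},\qquad\psi_j=\psi(U_{\mu_j}/\eta).$$
Each burst ends within its block. Under $\mathbb P^0$, the $S_j$ are fair and independent of each other and of $B,W,(M^j)$. Under $\mathbb P^1$, $S_j$ is drawn at time $\mu_j$ with conditional mean $\psi_j$. In both models $S_j$ enters the filtration at $\mu_j$. Thus
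$$\frac{d\mathbb P^1}{d\mathbb P^0}=\prod_j(1+S_j\psi_j).$$

Both models belong to $\mathcal S_\alpha$ for large $K$. In the continuous case, the bracket density of $U$ lies in $[1,2]$. Its increments are at most $\eta^{2\alpha}\min(1,|t-u|/\eta^2)\le|t-u|^\alpha$. In the jump case, the continuous bracket density is $1$, and the jumps have size $\eta$ and rate at most $\eta^{-\tilde r}$. In both cases $\lambda=0$. Itô's formula for $\Gamma(U)$ gives (A) and (C$_\alpha$), and (2) gives (B).

**Step 1: the models cannot be distinguished.** Now let $\mathcal R=\sigma(B^\circ,(S_j,M^j)_j)$, and let $\mathcal G$ be generated by $\mathcal R$ and the data. The process $U^\circ=U-B+B^\circ$ is $\mathcal R$-measurable. Under $\mathbb P^0$, the blocks are independent given $\mathcal R$. So the likelihood ratio on $\mathcal G$ is $\prod_j(1+S_j\bar\psi_j)$, where
$$\bar\psi_j=\mathbb E^0[\psi_j\mid\mathcal R,\text{ returns in block }j].$$

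Given $\mathcal R$ and $\zeta_j=z$, these returns have a Gaussian density $f_z$ with variances $\sigma_i(z)/n$, where
$$\sigma_i(z)=n\int_{(i-1)/n}^{i/n}\Gamma\Big(U_t^\circ+hz\,\Lambda\Big(\frac{t-t_j}\delta\Big)\Big)dt .$$
Since $h/(2\eta)=\log n$,
$$\mathbb E^0\big[|\bar\psi_j|\mid\mathcal R\big]=\Big\|\int\psi\big(U^\circ_{\mu_j}/\eta+z\log n\big)\,\phi(z)\,f_z\,dz\Big\|_{L^1(\mathbb R^k)} .$$

The functions $\sigma_i$ extend holomorphically to a neighbourhood of the strip $|\operatorname{Im}z|\le1$. On this strip, $x/2\le\operatorname{Re}\sigma_i\le2x$ and $|\operatorname{Im}\sigma_i|\le Ch$. Hence $f_z$ extends holomorphically and boundedly, and Gaussian integration gives
$$\|f_z\|_{L^1}=\prod_i\Big(\frac{|\sigma_i(z)|}{\operatorname{Re}\sigma_i(z)}\Big)^{1/2}\le(1+Ch^2)^k\le C .$$
For real $\xi\neq0$, moving the contour to $\operatorname{Im}z=\operatorname{sign}\xi$ yields
$$\Big\|\int e^{i\xi z}\phi(z)f_z\,dz\Big\|_{L^1}\le Ce^{-|\xi|}.$$

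The function $z\mapsto\psi(a+z\log n)$ is a superposition, of bounded total mass, of exponentials $e^{i\xi z}$ with $|\xi|\ge\log n$. Therefore
$$\big|\mathbb E^0[\psi_j\mid\mathcal R]\big|\le\mathbb E^0\big[|\bar\psi_j|\mid\mathcal R\big]\le C/n .\tag{21}$$
By conditional independence, the total variation distance between $\mathbb P^0$ and $\mathbb P^1$ on $\mathcal G$ is at most $(1+C/n)^m-1$, which tends to zero.

**Step 2: the occupation times are separated.** Put
$$d_n=\eta^{3+\gamma}/h^2=h^{1+\gamma}(2\log n)^{-3-\gamma}.$$
Since $\gamma<1/2$, we have $h^{3/2}=o(d_n)$.

Let $\bar F_j=\mathbb E^0[F_j\mid\mathcal R]$, $\bar F=\sum_j\bar F_j$ and $\xi_j=F_j-\bar F_j$. The variable $\bar F_j$ is a function of $(U^\circ_t)_{t\in I_j}$, so $\xi_j$ is $\mathcal F_{t_{j+1}}$-measurable. Under $\mathbb P^0$, $\zeta_j$ is independent of $\mathcal R\vee\mathcal F_{t_j}$. Hence $\mathbb E^0_j\xi_j=0$, and by Chebyshev's inequality
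$$\mathbb E^0_j\xi_j^2\le\mathbb E^0_j\big(F_j-\delta\mathbf 1\{u_j\le0\}\big)^2\le C\delta^2w_2(u_j).$$
The one-block likelihood ratio is at most $2$, so the same bound holds for $\mathbb E_j^1\xi_j^2$.

Since $w_2(u_j)\le Cw_2(y_j)$, Lemma 4 gives $h\sum_j\mathbb E\,w_2(u_j)\le C$ under both laws. Thus, under both laws,
$$F(x)-\bar F=\sum_j\mathbb E_j\xi_j+O_{\mathbb P}(h^{3/2}).\tag{22}$$
The sum vanishes under $\mathbb P^0$. Under $\mathbb P^1$, (21) gives
$$\mathbb E^1_j\xi_j=\mathbb E^0_j[S_j\psi_j\xi_j]=\mathbb E^0_j[S_j\psi_jF_j]+O(\delta/n).$$

To evaluate this, put $L=\delta/(2\eta^2)=2\log^2n$ and
$$A_s(y)=\mathbb P(y+B_s+M_s\le0)-\mathbb P(y+B_s\le0),\qquad A=\int_0^LA_s\,ds ,$$
with $B$ and $M$ independent. Let $\phi_*$ be the $N(0,\frac12)$ density. The first half of the block contributes nothing, because $S_j$ is fair and independent of it. Conditioning on $U_{\mu_j}=\eta y$ gives
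$$\mathbb E^0_j[S_j\psi_jF_j]=\frac{\eta^3}{2h}\int\psi(y)A(y)\,\phi_*\Big(\frac{\eta y}h-u_j\Big)dy .\tag{23}$$

For any real random variable $\Upsilon$, we have $\int\psi(y)\,\mathbb P(y+\Upsilon\le0)\,dy=-\mathbb E\,\Theta(\Upsilon)$. So (20) yields
$$\int\psi A_s=\int\beta(u)\,e^{-su^2/2}\big(1-e^{-\eta^\gamma\chi_s(u)}\big)du .$$
This is nonnegative for all $s$, and at least $c\eta^\gamma$ for $s\in[1,2]$. Therefore $\int\psi A\ge c\eta^\gamma$.

A second-order Taylor expansion of $\Phi$, together with (20), gives $|A_s|\le C\eta^\gamma\min(1,1/s)$. Hence $|A|\le C\eta^\gamma\log\log n$. We also have
$$|\phi_*(a-u)-\phi_*(u)|\le C|a|(1+|a|)^2w_2(u).$$
Replacing the last factor in (23) by $\phi_*(u_j)$, we obtain
$$\mathbb E^1_j\xi_j\ge h\,d_n\Big\{c\,\phi_*(u_j)-C\,\frac{\log\log n}{\log n}\,w_2(u_j)\Big\}-\frac{C\delta}n .$$
By (22),
$$\frac{F(x)-\bar F}{d_n}=o_{\mathbb P^0}(1),\qquad\frac{F(x)-\bar F}{d_n}\ge c\,hN-o_{\mathbb P^1}(1).\tag{24}$$

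**Step 3: conclusion.** Lemma 7 applies under $\mathbb P^0$, and $N$ is $\mathcal R$-measurable. With $c$ as in (24), Paley–Zygmund gives $c_1>0$ such that $\mathcal A=\{c\,hN\ge4c_1\}$ has $\mathbb P^0(\mathcal A)\ge c_1$.

For an estimator $T$, put $\mathcal B=\{T-\bar F\ge2c_1d_n\}\in\mathcal G$. By (24) and Step 1, uniformly in $T$,
$$\sum_{l=0,1}\mathbb P^l\big(|T-F(x)|\ge c_1d_n\big)\ge\mathbb P^0(\mathcal B)+\mathbb P^1(\mathcal A\setminus\mathcal B)-o(1)\ge c_1-o(1).$$
Since $d_n\ge cn^{-(1+\gamma)/4}(\log n)^{-4}$, this proves (b). $\square$

### 4.3 Part (c)

Put $a_n=(n\log n)^{-(1-r/2)}$. We use the following result of Jacod and Reiß [10, Section 4.1].

> For $r\in(1,2)$ there are Lévy processes $L^0,L^1$, depending on $n$, with zero drift and Gaussian variances $1$ and $1+a_n$. Their Lévy measures integrate $|z|^r\wedge1$ to at most a constant independent of $n$. The total variation distance between the laws of $(L^0_{i/n})_{i\le n}$ and $(L^1_{i/n})_{i\le n}$ tends to zero.

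Take them independent of $(B,W)$. For $l=0,1$, set
$$X^l_t=\int_0^t\sqrt{\Gamma(B_u)-x/2}\;dW_u+\sqrt{x/2}\;L^l_t .$$
The spot variances are $\Gamma(B_t)+l\,xa_n/2$. Using (2), both models lie in $\mathcal S_{1/2}$ for large $K$.

The two models can be coupled with the same $(B,W)$ so that the observations agree with probability tending to one. The difference of their occupation times, divided by $a_n$, is
$$\frac1{a_n}\int_0^1\mathbf 1\{-2a_n<\tanh B_t\le0\}\,dt .$$
It converges almost surely to twice the local time of $B$ at zero, which is positive. So, with probability bounded away from zero, any estimator has error at least $ca_n$ in one of the two models. $\square$

For $\alpha=0$, all the models in this section have continuous volatility with a continuous occupation density near $x$. They therefore satisfy the original assumptions of [12].

## 5. Proof of Corollary 3

**Part 1.** Assumption B of [12] says that $F$ is differentiable near $x$, with a derivative whose mean is bounded there. This implies (B).

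By their Assumptions A and C and standard localisation [9, Section 4.4.1], $(X,V)$ agrees with a model satisfying (A) before a stopping time $\tau$, where $\mathbb P(\tau\le1)$ is arbitrarily small. Modify that model so that its spot variance increases at unit speed after $\tau$. This preserves (A), with a larger constant. The time spent in $[x-z,x+z]$ after $\tau$ is at most $2z$, so (B) also holds. Now apply Theorem 1 with $\alpha=0$.

**Part 2.** Using (2) in the proof of Lemma 4 gives $\mathbb E_j[h\sum_{i\ge j}w(y_i)]\le C$. Put $\Sigma=h\sum_jw(y_j)$. Expanding $\Sigma^l$ over ordered indices and conditioning successively gives $\mathbb E\Sigma^l\le l!\,C^l$.

By (18), $\sum_j\mathbb E_je_j^2\le Ch^3\Sigma$ and $\sum_j|\mathbb E_je_j|\le Ch\kappa\Sigma$. The Burkholder–Rosenthal inequality then gives, for every integer $l\ge2$,
$$\sup_{x\in J}\|\hat F(x)-F(x)\|_{L^l}\le C_l\,n^{-\theta}\log n .$$
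In the cases settled in Section 3.2, the same argument applies to $e^0_j$, using (6) and $\Sigma=(h/\varrho)\sum_jw_2(y_j/\varrho)$.

Taking the maximum over a grid of mesh $1/n$ costs a factor $Cn^{1/l}$. Since $F$ is monotone and $\hat F$ is $(C/h)$-Lipschitz, passing from the grid to $J$ adds at most $C/(nh)$. Now choose $l>1/\iota$.

**Part 3.** The difference quotient of $F$ is within $Ch^{1/2}$ of $F'(x)$ in $L^1$. By Theorem 1, replacing $F$ by $\hat F$ adds at most $Ch^{3/2}/h$. Both terms are of order $n^{-1/8}$.

In the model of Section 4.1, $F'(x)$ is $4/x$ times the local time of $B$ at zero. On $E_j$, consider the rescaled increment path $(B_t-B_{t_j})/h$ with $\zeta_j$ replaced by $-|\zeta_j|$. The interior of its range contains $[-1,-\frac12]$. Brownian local time is almost surely continuous in the level and, by the Ray–Knight theorems, positive in the interior of the range.

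We may therefore shrink $E_j$ so that the rescaled local times at all levels in $[-1,-\frac12]$ lie in $[c,C]$. The smaller event is still in $\mathcal R$, independent of $u_j$, and of constant positive probability.

On a good block, the local time at zero is now $0$ for a positive sign and lies in $[ch,Ch]$ for a negative sign. The last paragraph of Section 4.1 applies with $h$ in place of $\delta$. It gives the lower rate $h\cdot h^{-1/2}\asymp n^{-1/8}$. $\square$

## References

1. R. Altmeyer. Approximation of occupation time functionals. *Bernoulli* 27 (2021), 2714–2739.
2. D. Chen, J. Li, T. Xie, C. Yan. Glivenko–Cantelli theorems for integrated volatility functionals in pure-jump semimartingales with an application to cryptocurrency markets. arXiv:2609.07301 (2026).
3. K. Christensen, W. Liu, Z. Liu, Y. Potiron. The realized copula of volatility. arXiv:2604.15811 (2026).
4. K. Christensen, M. Thyrsgaard, B. Veliyev. The realized empirical distribution function of stochastic variance with application to goodness-of-fit testing. *J. Econometrics* 212 (2019).
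5. J. Fan. On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* 19 (1991).
6. A. Guo, Y. Jiang, Z. Liu. Functional inference for the mean curve of intraday spot correlation. arXiv preprint, October 2026.
7. M. Hoffmann. Rate of convergence for parametric estimation in a stochastic volatility model. *Stochastic Process. Appl.* 97 (2002).
8. J. Jacod. Rates of convergence to the local time of a diffusion. *Ann. Inst. H. Poincaré Probab. Statist.* 34 (1998).
9. J. Jacod, P. Protter. *Discretization of Processes*. Springer, 2012.
10. J. Jacod, M. Reiß. A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. *Ann. Statist.* 42 (2014), 1131–1144.
11. J. Jacod, M. Rosenbaum. Quarticity and other functionals of volatility: efficient estimation. *Ann. Statist.* 41 (2013).
12. J. Li, V. Todorov, G. Tauchen. Volatility occupation times. *Ann. Statist.* 41 (2013), 1865–1891.
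13. J. Li, V. Todorov, G. Tauchen. Estimating the volatility occupation time via regularized Laplace inversion. *Econometric Theory* 32 (2016), 1253–1288.
14. Y. Liu. Volatility of volatility and leverage under infinite-variation jumps: a square-root law. arXiv:2612.00542 (2026).
15. H.-L. Ngo, S. Ogawa. On the discrete approximation of occupation time of diffusion processes. *Electron. J. Stat.* 5 (2011).
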